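# What Is the Capacity of MIMO Channels with Quantized Output?

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, to within a constant, the ergodic capacity of the Rayleigh MIMO channel with $n$ transmit antennas, $m$ receive antennas, $b$-bit phase-quantized outputs, and channel state information (CSI) at the receiver. One-bit I/Q quantization is the case $b=2$. The capacity equals $n$ times a one-dimensional minimum, up to an error that depends only on $b$ and on an upper bound for $m/n$. The error does not grow with the number of antennas or with the SNR. Independent Gaussian inputs are optimal to the same accuracy, whereas phase shift keying (PSK) loses a rate linear in $n$. For every quantizer with convex cells, including multi-bit I/Q quantizers, we determine the capacity to within $O(\log n)$.

## I. Introduction

Low-resolution converters are attractive mainly because they make large antenna arrays affordable. Their capacity theory, however, is most developed for a single antenna. Antipodal signaling is optimal for the real channel with a sign quantizer [1], and Bernardo, Zhu and Evans studied the optimality of PSK under phase quantization [2], [3]. They point out that MIMO studies rely on bounds and simplified models, which leave the optimal input unidentified. An analogue of Telatar's capacity theorem [4] has been missing.

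Several limiting regimes are understood. The low-SNR rate of one-bit vector channels is given in [5]. Mo and Heath [6] bound the capacity with transmitter CSI, and Khan [7] shows that it is then almost never analytic in the power. Yang and Combes [8] find the peak-limited capacity of the real one-bit Rayleigh channel when $m\to\infty$ with $n$ fixed. When $m$ and $n$ grow together, the replica method predicts the rate of a given input [9], [10]. Barbier et al. [11] proved this prediction for real channels and i.i.d. inputs, with error $o(n)$.

We prove that, for phase quantizers and every power $P$,

$$
C(P)=n\min_{0<D\le1}\left\{\frac mn\left[\mathcal E\!\left(\frac{P(1-D)}{1+PD}\right)-\mathcal E(P)\right]+D-1-\log D\right\}+O(1).
$$

Here $\mathcal E(s)$ is the conditional entropy of one quantizer output given a $\mathcal{CN}(0,s)$ signal in unit noise. The leading term is the replica expression for Gaussian inputs. What is new is the converse over all inputs, the bounded total error, and its uniformity in the SNR. The constants are not optimized and grow with $m/n$ and $b$.

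The proof adds receive antennas one at a time, as Reeves and Pfister did for linear channels [12]. It follows a discrete version of the adaptive interpolation of Barbier and Macris [13]. The use of log-concavity to control overlaps goes back to Shcherbina, Tirozzi and Talagrand [14, Ch. 3]. We combine these ideas with a one-antenna estimate that has error $O(1/n)$ at every SNR, and with a monotonicity property of the Fisher information of sectors. No result of [2], [3] is used.

## II. System Model

The transmitter sends $X\in\mathbb C^n$ with $\mathbb E|X|^2\le P$, and the receiver observes

$$
Y_i=\mathcal Q(Z_i),\qquad Z_i=\langle h_i,X\rangle+N_i,\qquad i=1,\dots,m,
$$

where $\langle u,v\rangle=u^*v$. The $h_i\sim\mathcal{CN}(0,I_n)$ and $N_i\sim\mathcal{CN}(0,1)$ are independent. Only the receiver knows the matrix $\mathbf H$ with rows $h_i^*$. The quantizer $\mathcal Q$ partitions $\mathbb C$ into $K\ge2$ cells of positive area, convex up to null sets. The $b$-bit phase quantizer has $K=2^b$ equal sectors. The ergodic capacity is $C(P)=\sup I(X;Y|\mathbf H)$.

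Logarithms are natural, and we assume $\alpha=m/n\le\bar\alpha$. The letters $A$ and $a$ denote positive constants that depend only on $\bar\alpha$ and $K$ and may change between occurrences. We take $n\ge4$, since otherwise all rates are bounded by $A$. The variables $\xi,\xi'$ are independent $\mathcal{CN}(0,1)$. The operators $\nabla,\Delta$ act on $\mathbb C=\mathbb R^2$.

Let $w_y(z)=\mathbb P(\mathcal Q(z+N_1)=y)$. This is a convolution of log-concave functions, so it is log-concave by Prékopa's theorem. For a power $s\ge0$, put

$$
W_y(z)=w_y(\sqrt s\,z),\qquad p_y^D(\omega)=\mathbb E\,W_y(\omega+\sqrt D\,\xi),\qquad G(q,D)=\mathbb E\,H\big(p^D(\sqrt q\,\xi')\big).
$$

Define

$$
\Psi_s(D)=G(1-D,D)-G(1,0),\qquad c(s)=\min_{0<D\le1}\{\alpha\Psi_s(D)+D-1-\log D\}. \tag{1}
$$

Thus $\Psi_s(D)$ is the information supplied by one antenna when a fraction $D$ of its signal variance is unknown.

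**Lemma 1.** *The function $\Psi_s$ is nondecreasing and concave, $\Psi_s(0)=0$, and $\Psi_s'(D)\le(\log K)/D$. Moreover, $0\le c\le\alpha\log K$, and every minimizer in (1) is at least $\delta_*=e^{-1}K^{-\bar\alpha}$.*

*Proof.* The heat equation gives

$$
\Psi_s'(D)=\frac14\,\mathbb E\sum_y\frac{|\nabla p_y^D|^2}{p_y^D}\big(\sqrt{1-D}\,\xi'\big). \tag{2}
$$

For $D>D'$ we have $p^D(\omega)=\mathbb E\,p^{D'}(\omega+\sqrt{D-D'}\,\xi)$. Since $(p,v)\mapsto|v|^2/p$ is convex, (2) is nonincreasing in $D$. The other claims follow from $\Psi_s\le\log K$ and comparison with $D=1$ in (1). ∎

## III. Capacity of the Quantized MIMO Channel

We first reduce the problem to the choice of an amplitude. We then compute the rate of an input that lies very close to a sphere.

### A. Optimality of isotropic inputs

Let $U$ be uniform on the unit sphere of $\mathbb C^n$, and let $S(s)$ be the rate $I(X;Y|\mathbf H)$ of $X=\sqrt s\,U$.

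**Proposition 1.** *Replacing $X$ by $RU$, where $R\sim|X|$ is independent of $U$, does not decrease the rate. The resulting rate is*

$$
I(R;Y|\mathbf H)+\mathbb E\,S(R^2). \tag{3}
$$

*Proof.* The rate is concave in the input law and invariant under unitary maps. Average over these maps and apply the chain rule. ∎

Write $V_{\mathcal J}[f]$ for the total variation of a function $f$ on an interval $\mathcal J$. Part (i) below is Shtarkov's bound [15]; its Fisher information form appears in [16].

**Lemma 2.** *(i) For a smooth family of PMFs $p_\theta$, $\theta\in\mathcal J$, and any law of $\theta$,*

$$
I(\theta;Y)\le\log\Big(1+\sum_yV_{\mathcal J}[p_\theta(y)]\Big).
$$

*The sum is subadditive over the factors of a product family. It is also at most the integral over $\mathcal J$ of the square root of the Fisher information.*

*(ii) If $z$ is circular Gaussian and $\mathcal J$ has endpoints $0\le\rho_1<\rho_2\le\infty$, then*

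$$
\mathbb E\sum_yV_{\mathcal J}[\rho\mapsto w_y(\rho z)]\le2K\min\{1,\log(\rho_2/\rho_1)\}.
$$

*Proof.* (i) A reference law proportional to $\sup_\theta p_\theta$ gives $I\le\log\sum_y\sup_\theta p_\theta(y)$. Each supremum is at most the value at one point plus the variation. The last two claims are the product rule and Cauchy–Schwarz.

(ii) Along each ray, $w_y$ is unimodal with values in $[0,1]$, so its variation is at most 2. The variable $\log|z|$ is independent of $\arg z$ and has density at most $2/e$. Apply Fubini's theorem. ∎

Two consequences will be used. First,

$$
I(R;Y|\mathbf H)\le I(R;Y|\mathbf H,U)\le\log(1+2Km). \tag{4}
$$

Second, the laws of $(U,h_i,Y_i)$ at amplitudes $\rho,\rho'$ are within total variation distance $K|\log(\rho/\rho')|$.

### B. Rate of an input near a sphere

The uniform law on a sphere is not log-concave, so we use a substitute. Let $x$ have density proportional to $e^{-|x|^2/2}\mathbf 1\{|x|^2\le n\}$, and transmit $X=\sqrt{s/n}\,x$. The variable $\Lambda=\log(n/|x|^2)$ has density $\psi(y)\propto\exp(-ny-ne^{-y}/2)$ on $y\ge0$. Hence

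$$
\psi(y+d)\le e^{-nd/2}\psi(y),\qquad\mathbb P(\Lambda\ge d)\le e^{-nd/2}\qquad(y,d\ge0). \tag{5}
$$

Let $\mathcal P$ consist of the laws on $\{|x|^2\le n\}$ whose density is $e^{-|x|^2/2}$ times a log-concave function. By the Bakry–Émery criterion [17], every $\pi\in\mathcal P$ and every 1-Lipschitz $f$ satisfy

$$
\mathbb E_\pi e^{\lambda(f-\mathbb E_\pi f)}\le e^{\lambda^2/2}\qquad(\lambda\in\mathbb R). \tag{6}
$$

In particular, the real covariance matrix of $\pi$ is at most the identity. Write $\mu$ for the mean of $\pi$, and put $q_\pi=|\mu|^2/n$ and $D_\pi=\mathbb E_\pi|x-\mu|^2/n$.

**Lemma 3.** *Let $\pi\in\mathcal P$ with $D_\pi\ge\delta>0$, and let $g\sim\mathcal{CN}(0,I_n/n)$. Put $\hat p_y=\int W_y(\langle g,x\rangle)\,d\pi$, and let $\mu_y$ be the mean of the law $W_y(\langle g,x\rangle)\,d\pi/\hat p_y$. With $A_\delta$ depending only on $\delta$ and $K$:*

1. *the first and second derivatives of $G$ on $[0,1]\times[\delta,1]$ are bounded by $A_\delta$;*
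2. $|\mathbb E\,H(\hat p)-G(q_\pi,D_\pi)|\le A_\delta/n$;
3. $\mathbb E\sum_y\hat p_y(|\mu_y|^2-|\mu|^2)^2\le A_\delta$.

*Proof.* See Appendix A. ∎

Put $g_i=h_i/\sqrt n$, so that $Y_i$ has conditional PMF $W(\langle g_i,x\rangle)$. For $k\le m$ and $t\ge0$, consider the observation

$$
O_{k,t}=\big(V,(g_i,Y_i)_{i\le k}\big),\qquad V=\sqrt t\,x+N',
$$

where $N'\sim\mathcal{CN}(0,I_n)$ is independent of everything else. The posterior $\pi$ of $x$ belongs to $\mathcal P$. Set $I(k,t)=I(x;O_{k,t})$ and $D(k,t)=\mathbb E D_\pi$.

The I-MMSE relation [18] gives the first identity below. The derivative of $nD(k,t)$ in $t$ is $-2\,\mathbb E\operatorname{tr}(\mathrm{Cov}_\pi^2)$, with the real covariance, which gives the second statement:

$$
\partial_tI(k,t)=nD(k,t),\qquad-4\le\partial_tD(k,t)\le0. \tag{7}
$$

**Lemma 4.** *Let $\delta_t=K^{-\bar\alpha}/(8e^2(1+t))$. Then $\mathbb P(D_\pi<\delta_t)\le2e^{-n}$, and hence $D(k,t)\ge\delta_t/2$. For $t\le\bar t$, with a constant that also depends on $\bar t$,*

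$$
\operatorname{Var}q_\pi+\operatorname{Var}D_\pi\le A_{\bar t}/n,\qquad 0\le n\log(1+t)-I(0,t)\le A_{\bar t}.
$$

*Proof.* See Appendix B. ∎

**Proposition 2.** *For every $s\ge0$, $\;|\mathbb E\,S(se^{-\Lambda})-nc(s)|\le A$.*

*Proof.* **One antenna.** The chain rule gives

$$
I(k+1,t)-I(k,t)=\mathbb E\,H(\hat p)-\mathbb E\,G(e^{-\Lambda},0).
$$

The laws $\mathcal{CN}(0,e^{-\Lambda})$ and $\mathcal{CN}(0,1)$ are within total variation $A\Lambda$. By (5), the last expectation is $G(1,0)+O(1/n)$.

Apply Lemma 3 to the first expectation, and expand $G$ to second order about $(\mathbb Eq_\pi,\mathbb ED_\pi)$. Lemma 4 controls both the remainder and the event $D_\pi<\delta_t$. Since $\mathbb Eq_\pi=1-D(k,t)+O(1/n)$, we obtain

$$
\big|I(k+1,t)-I(k,t)-\Psi_s(D(k,t))\big|\le A_{\bar t}/n\qquad(t\le\bar t). \tag{8}
$$

**Lower bound on $I(m,0)$.** Start from $t_m=0$. For $k=m-1,\dots,0$, define

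$$
D_k=D(k,t_{k+1}),\qquad r_k=\Psi_s'(D_k),\qquad t_k=t_{k+1}+r_k/n.
$$

Lemmas 1 and 4 give $r_k\le A(1+t_{k+1})$, so all $t_k\le A$. By (7), (8) and the concavity of $\Psi_s$, every $D\in(0,1]$ satisfies

$$
I(k+1,t_{k+1})-I(k,t_k)\ge\Psi_s(D_k)-r_kD_k-\frac An\ge\Psi_s(D)-r_kD-\frac An.
$$

Sum over $k$, use Lemma 4 for $I(0,t_0)$, and choose $D=1/(1+t_0)$. Then

$$
I(m,0)\ge n\log(1+t_0)-nt_0D+m\Psi_s(D)-A\ge nc(s)-A.
$$

**Upper bound on $I(m,0)$.** Let $D_*$ attain (1). Put $r=\Psi_s'(D_*)\le A$ and $t_k=r(m-k)/n$, and define $D_k$ as before. Now (7) and (8) give

$$
I(k+1,t_{k+1})-I(k,t_k)\le\Psi_s(D_k)-rD_k+\frac An\le\Psi_s(D_*)-rD_*+\frac An.
$$

Sum over $k$ and use $\log(1+\alpha r)\le\alpha rD_*+D_*-1-\log D_*$. This gives $I(m,0)\le nc(s)+A$.

**Removing the amplitude.** By (3), $I(m,0)=I(\Lambda;Y|\mathbf H)+\mathbb E\,S(se^{-\Lambda})$. Condition on $\lfloor n\Lambda\rfloor$ and $U$, and apply Lemma 2. With (5), this gives

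$$
I(\Lambda;Y|\mathbf H)\le H(\lfloor n\Lambda\rfloor)+\log(1+mK/n)\le A.\qquad∎
$$

### C. Capacity for an arbitrary quantizer

**Theorem 1.** *Let $\bar c(P)=\sup\{\mathbb E\,c(R^2):\mathbb ER^2\le P\}$ be the least nondecreasing concave majorant of $c$. For every quantizer with $K$ convex cells, all $n\ge2$, all $m\le\bar\alpha n$ and all $P\ge0$,*

$$
|C(P)-n\bar c(P)|\le A\log n.
$$

*Proof.* Fix a value of $\Lambda$. Couple the outputs $Y,Y'$ at powers $s$ and $se^{-\Lambda}$, using the same $(U,\mathbf H)$, so that each antenna disagrees with probability at most $\epsilon=\min\{1,K\Lambda/2\}$. Fano's inequality gives

$$
|S(s)-S(se^{-\Lambda})|\le\max\{H(Y|Y'),H(Y'|Y)\}\le m\epsilon\log(eK/\epsilon).
$$

By (5), the mean of the right side is at most $A\log n$. Proposition 2 then gives $|S(s)-nc(s)|\le A\log n$ for all $s$. Substitute this and (4) in (3). ∎

## IV. Capacity-Achieving Input under Phase Quantization

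From now on, $\mathcal Q$ is the $b$-bit phase quantizer. We remove both the concave majorant and the factor $\log n$ from Theorem 1.

### A. Concavity in the power

Let $F=\frac14\sum_y|\nabla w_y|^2/w_y$, and let $\bar F(\rho)$ be its average over the circle $|z|=\rho$. Note that $F(z)=\mathbb E\big|\mathbb E[N_1\mid\mathcal Q(z+N_1)]\big|^2\le1$.

**Lemma 5.** *The function $\bar F$ is nonincreasing, and $\bar F(\rho)\ge a/(1+\rho)$.*

*Proof.* A sector is invariant under scaling, so $w_y(z/\sqrt t)$ solves the heat equation $\partial_t=\Delta/4$. Hence

$$
\mathcal Lw_y=0,\qquad\mathcal L=\Delta+2z\cdot\nabla. \tag{9}
$$

Put $f_y=\log w_y$, so that $\mathcal Lf_y=-|\nabla f_y|^2$. Bochner's identity reads

$$
\mathcal L|\nabla f|^2=2\|\nabla^2f\|_F^2+2\nabla f\cdot\nabla\mathcal Lf-4|\nabla f|^2.
$$

Combining it with (9) gives

$$
\mathcal L\big(w_y|\nabla f_y|^2\big)=2w_y\|\nabla^2f_y\|_F^2-4w_y|\nabla f_y|^2.
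$$

We have $0\preceq-\nabla^2f_y\preceq2I$. The first inequality is log-concavity. The second holds because $\nabla^2f_y+2I$ is four times a conditional covariance. Therefore

$$
\sum_yw_y\|\nabla^2f_y\|_F^2\le-2\sum_yw_y\Delta f_y=2\sum_yw_y|\nabla f_y|^2,
$$

where we used $\sum_y\Delta w_y=0$. Thus $\mathcal LF\le0$. Averaging over circles gives $(\rho e^{\rho^2}\bar F')'\le0$, and so $\bar F'\le0$.

For large $\rho$, a fraction at least $a/\rho$ of the circle lies within distance 1 of a boundary ray. There $\nabla w_y$, for an adjacent sector, is uniformly close to the gradient of a half-plane probability, so $F\ge a$. Monotonicity extends the bound to all $\rho$. ∎

Put $\mathcal E(\sigma)=\mathbb E\,H(w(\sqrt\sigma\xi))$, $\kappa(\sigma)=\mathbb E\,F(\sqrt\sigma\xi)$ and $J(\sigma)=\sigma\kappa(\sigma)$. Scale invariance gives $p^D(\omega)=w(\sqrt s\,\omega/\sqrt{1+sD})$. With $\sigma=\sigma_s(D)=s(1-D)/(1+sD)$, equations (1) and (2) become

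$$
\Psi_s(D)=\mathcal E(\sigma)-\mathcal E(s),\qquad\Psi_s'(D)=\frac{s\kappa(\sigma)}{1+sD}=\frac{J(\sigma)}{1-D}. \tag{10}
$$

Let $\tau(s)=(1+s)^{-1/4}$.

**Lemma 6.** *The function $c$ is nondecreasing and concave, and $|c(s)-c(s')|\le A|\log(s/s')|$. For each $P>0$ there are $\lambda\ge0$ and $|\beta|\le A$ such that*

$$
c(s)\le c(P)+\lambda(s-P)-a\alpha\,(\tau(s)-\tau(P))^2\qquad(s\ge0), \tag{11}
$$

$$
c(Pe^\ell)\ge c(P)+\beta\ell-A\ell^2\qquad(\ell\in\mathbb R). \tag{12}
$$

*Proof.* Since $J(\sigma)=\int_0^\infty\bar F(\sqrt v)e^{-v/\sigma}dv$, Lemma 5 gives

$$
J'(\sigma)=\int_0^\infty\bar F(\sqrt{\sigma v})\,ve^{-v}dv\ge\frac a{\sqrt{1+\sigma}},\qquad
J''(\sigma)=\frac1\sigma\int_0^\infty\bar F(\sqrt{\sigma v})\,v(v-2)e^{-v}dv\le0.
$$

The last inequality holds because $v(v-2)e^{-v}$ has integral zero and changes sign once, from negative to positive.

Now $\Psi_s(D)=\int_0^DJ(\sigma_s(v))(1-v)^{-1}dv$ is nondecreasing in $s$. Also $\sigma_s(v)\le s$ and $\partial_s^2\sigma_s(v)=-2v(1-v)(1+sv)^{-3}$. For $D\ge\delta_*$, it follows that

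$$
-\partial_s^2\Psi_s(D)\ge J'(s)\int_0^{\delta_*/(1+s)}\frac{2v\,dv}{(1+sv)^3}\ge a(1+s)^{-5/2}.
$$

Hence $c(s)+\frac43a\alpha(1+s)^{-1/2}$ is a minimum of concave functions, and so is concave. Put $y=\tau(s)^2$ and $y_0=\tau(P)^2$. The function $\frac43(1+s)^{-1/2}$ exceeds its tangent at $P$ by

$$
\frac{2(y-y_0)^2(2y+y_0)}{3y^2}\ge\frac43(\sqrt y-\sqrt{y_0})^2.
$$

This proves (11), and $\lambda\ge0$ because $c$ is nondecreasing. Concavity and $0\le c\le A$ give $sc'(s)\le A$ almost everywhere, which is the Lipschitz bound.

For (12), let $\Phi(v,\ell)$ be the objective in (1) at $D=e^v\in[\delta_*,1]$ and $s=Pe^\ell$. By (10),

$$
\partial_v\Phi=\alpha\frac{sD}{1+sD}\,\kappa(\sigma_s(D))+D-1.
$$

The first term increases with $D$, so $\partial_v^2\Phi\ge\delta_*$. Since $\partial_v\Phi>0$ at $D=1$, the minimizer $v_0$ at $\ell=0$ is stationary.

The functions $\mathcal E$ and $\kappa$ are Gaussian averages of bounded functions, so their first two derivatives in $\log\sigma$ are bounded. Thus $\partial_\ell\Phi$, $\partial_\ell^2\Phi$ and $\partial_\ell\partial_v\Phi$ are bounded by $A$. Strong convexity in $v$ gives $\min_v\Phi(v,\ell)\ge\Phi(v_0,\ell)-A\ell^2$. Expanding in $\ell$ gives (12). ∎

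**Proposition 3.** *For every $s\ge0$, $\;|S(s)-nc(s)|\le A$.*

*Proof.* We first show that $S$ is nondecreasing. Write $\mathbf H=\sqrt\theta\,\mathbf H'+\sqrt{1-\theta}\,\mathbf H''$ with independent copies, and reveal only $\mathbf H'$ to the receiver. This cannot increase the rate. The unknown part acts as independent Gaussian noise, so by scale invariance the rate becomes $S\big(s\theta/(1+s(1-\theta))\big)$. The argument ranges over $[0,s]$ as $\theta$ ranges over $[0,1]$.

Put $\varepsilon(s)=S(s)-nc(s)$. Monotonicity and Proposition 2 give $\varepsilon\ge-A$ everywhere.

For the other direction, let $s'=se^{1/n}$. Proposition 2, Lemma 6 and (5) give $\mathbb E\,\varepsilon(s'e^{-\Lambda})\le A$. The event $\Lambda\le1/n$ has probability at least $1-e^{-1/2}$, and on it $\varepsilon(s'e^{-\Lambda})\ge\varepsilon(s)-A$. Off this event we use $\varepsilon\ge-A$. Hence $\varepsilon(s)\le A$. ∎

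### B. Information carried by the amplitude

Varying the amplitude costs rate through (11) but also conveys information. The next lemma shows that the net gain is bounded.

**Lemma 7.** *For every $\gamma>0$ there is $A_\gamma$, depending only on $\gamma,\bar\alpha,K$, such that for every $P$ and every law of $R$,*

$$
I(R;Y|\mathbf H)\le A_\gamma+\gamma m\,\mathbb E(\tau(R^2)-\tau(P))^2. \tag{13}
$$

*Proof.* Let $\Omega=(\lfloor\sqrt m\,\tau(R^2)\rfloor,\mathbf 1\{R\le1\})$. Comparison with a discrete Gaussian centered at $\sqrt m\,\tau(P)$ bounds $H(\Omega)$ by the right side of (13). Each value of $\Omega$ confines $s=R^2$ to an interval $\mathcal J$. It remains to show that $I(R;Y|\mathbf H)\le A$ when $s$ is confined to one such interval.

**Case $s>1$.** Put $z=\sqrt s\langle h_i,U\rangle$. By (9), the Fisher information about $s$ in $Y_i$, given $(h_i,U)$, is

$$
j=s^{-2}\sum_y\frac{b_y^2}{w_y(z)},\qquad b_y=\tfrac14\Delta w_y(z)=\mathbb E\big[(|N_1|^2-1)\mathbf 1\{\mathcal Q(z+N_1)=y\}\big].
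$$

Let $y_0=\mathcal Q(z)$, and let $d$ be the distance from $z$ to the boundary rays. The output differs from $y_0$ with probability at most $e^{-d^2}$. Also $w_{y_0}(z)\ge1/K$, since a sector is closed under addition. Cauchy–Schwarz and $\sum_yb_y=0$ now give $j\le As^{-2}e^{-d^2/2}$.

Averaging over $z$ gives $\mathbb Ej\le As^{-5/2}$. By Lemma 2(i) and Jensen's inequality,

$$
I(R;Y|\mathbf H,U)\le\log\Big(1+A\sqrt m\int_{\mathcal J}s^{-5/4}ds\Big)\le A.
$$

**Case $s\le1$.** Here $\mathcal J$ has length at most $A/\sqrt m$. We use the unquantized output $Z$, whose covariance at power $s$ is $\Sigma_s=I+s\mathbf H\mathbf H^*/n$. Let $S_0(s)=I(U;Z|\mathbf H)$ at power $s$, and fix $s'\in\mathcal J$. The mean divergence of the law of $Z$ from $\mathcal{CN}(0,\Sigma_{s'})$ is

$$
\big[\mathbb E\log\det\Sigma_s-S_0(s)\big]+\mathbb E\,\mathrm{KL}\big(\mathcal{CN}(0,\Sigma_s)\,\|\,\mathcal{CN}(0,\Sigma_{s'})\big). \tag{14}
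$$

The second term is at most $(s-s')^2\,\mathbb E\operatorname{tr}(\mathbf H\mathbf H^*/n)^2=(s-s')^2m(1+\alpha)\le A$.

For the first term, write an i.i.d. Gaussian input of power $s$ as $R_GU$. The function $S_0$ is concave [18], and $\operatorname{Var}R_G\le s/n$. Hence

$$
\mathbb E\log\det\Sigma_s=I(R_G;Z|\mathbf H)+\mathbb E\,S_0(R_G^2)\le m\operatorname{Var}R_G+S_0(s)\le\bar\alpha+S_0(s).
$$

So (14) is at most $A$ throughout $\mathcal J$, and $I(R;Y|\mathbf H)\le I(R;Z|\mathbf H)\le A$. ∎

**Theorem 2.** *For the $b$-bit phase quantizer, all $m\le\bar\alpha n$ and all $P\ge0$,*

$$
|C(P)-nc(P)|\le A,
$$

*where $c$ is given by (1) and (10), and $A$ depends only on $\bar\alpha$ and $b$. Both $X=\sqrt P\,U$ and $X\sim\mathcal{CN}(0,PI_n/n)$ have rate at least $C(P)-A$. Every admissible input with rate at least $C(P)-B$ satisfies*

$$
\mathbb E\big(\tau(|X|^2)-\tau(P)\big)^2\le A(1+B)/m.
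$$

*Proof.* The case $P=0$ is trivial. For $P>0$, combine Propositions 1 and 3, inequality (11), and Lemma 7 with $\gamma=a/2$. Every admissible input then satisfies

$$
I(X;Y|\mathbf H)\le nc(P)+A-\frac a2\,m\,\mathbb E\big(\tau(|X|^2)-\tau(P)\big)^2.
$$

Since $S(P)\ge nc(P)-A$, this proves the capacity formula, the claim for the sphere, and the last assertion.

For the Gaussian input, $\ell=\log(|X|^2/P)$ satisfies $|\mathbb E\ell|+\mathbb E\ell^2\le A/n$. By (3), Proposition 3 and (12), its rate is at least $nc(P)-A$. ∎

The Gaussian input needs no cooperation between antennas. Theorem 2 therefore also gives, to within $A$, the sum capacity of the uplink with $n$ single-antenna users of power $P/n$ each.

### C. Suboptimality of PSK, and outage capacity

**Proposition 4.** *Fix $b$ and $P>0$, and let $m/n\to\alpha_0>0$. There is $a_0>0$ such that, for all large $n$, every input with $|X_j|^2=P/n$ for all $j$ has rate at most $C(P)-a_0n$.*

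*Proof.* Let $\nu$ and $\nu_0$ be the laws of $(\mathbf H,Y)$ under this input and under $\sqrt P\,U$. Conditional on $\mathbf H$, consider the divergence of the output law given $X$ from the output law of $\sqrt P\,U$. By unitary invariance, its mean over $\mathbf H$ equals $S(P)$ whenever $|X|^2=P$. Hence

$$
I(X;Y|\mathbf H)=S(P)-\mathrm{KL}(\nu\|\nu_0).
$$

Put $z_i=\langle h_i,X\rangle/\sqrt P$ and $\zeta(y)=\mathbb E[z_i|Y_i=y]$. This is a positive multiple of the Gaussian centroid of a sector, so it is nonzero. Let $\beta_0=\mathbb E|\zeta(Y_i)|^2$, and define

$$
M=\sum_i\zeta(Y_i)h_i,\qquad T=\frac{n\sum_j|M_j|^4}{|M|^4}.
$$

Under $\nu_0$, the direction of $M$ is uniform, so $T$ has the same law as for i.i.d. Gaussian coordinates. Apply Cramér's bound to the lower tail of their fourth moment and the upper tail of their second moment. For each $\epsilon>0$, this shows that $\nu_0(T\le2-\epsilon)$ is exponentially small in $n$.

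Under $\nu$, split each $h_i$ into its components along and orthogonal to $X$. The law of large numbers gives

$$
\frac M{\sqrt{m\beta_0}}=(1+o_{\mathbb P}(1))\sqrt{\frac{m\beta_0}P}\,X+(1+o_{\mathbb P}(1))N'',\qquad N''\sim\mathcal{CN}(0,I_n).
$$

Thus $T\to2-\big(\alpha_0\beta_0/(1+\alpha_0\beta_0)\big)^2<2$ in probability, uniformly over the inputs considered. Data processing through the event $\{T\le2-\epsilon\}$, for small fixed $\epsilon$, gives $\mathrm{KL}(\nu\|\nu_0)\ge a_0n$. ∎

The theorems also locate the outage capacity. For any fixed input, changing one row of $\mathbf H$ changes the instantaneous mutual information by at most $\log K$. By McDiarmid's inequality [19], the $\epsilon$-outage capacity, optimized over input laws, differs from $C(P)$ by at most

$$
\log K\,\sqrt{\frac m2\log\frac1{\min\{\epsilon,1-\epsilon\}}}.
$$

## V. Conclusion

We determined the capacity of the phase-quantized Rayleigh MIMO channel to within a constant, and that of any convex-cell quantizer to within $O(\log n)$. Both bounds hold at every SNR. Under phase quantization, Gaussian and spherical inputs lose a bounded total rate, while constant-modulus inputs lose a fixed amount per antenna. The exact optimizer at finite size, the regime of unbounded $m/n$, and the capacity with transmitter CSI are not settled here.

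## Appendix A: Proof of Lemma 3

Constants in this appendix depend only on $\delta$ and $K$. Write $q=q_\pi$, $D=D_\pi$, $p_y=p_y^D$ and $\epsilon=n^{-2}$.

**Derivative bounds.** All derivatives below have order at most four. A derivative of $p_y$ is the Gaussian mean of $W_y$ times a Hermite polynomial. Since $0\le W_y\le1$, Hölder's inequality gives

$$
|\partial p_y|\le Ap_y^{0.99}. \tag{15}
$$

In $G$, the derivative $\partial_q$ acts as $\Delta/4$ on $H(p)$, and $\partial_Dp=\Delta p/4$. So (15) proves part 1.

Put $f_y(\omega,\zeta)=p_y^{D/2}(\omega+\zeta)-p_y(\omega)$. For every $\omega$,

$$
\mathbb E\,f_y(\omega,\sqrt{D/2}\,\xi)=0. \tag{16}
$$

The density of $\mathcal{CN}(\zeta,D/2)$ relative to $\mathcal{CN}(0,D)$ is $2\exp\big((|v|^2-2|v-\zeta|^2)/D\big)$. It and its $\zeta$-derivatives have $L^3$ norm at most $A(1+|\zeta|)^4e^{|\zeta|^2/D}$. Hölder's inequality therefore bounds $f_y$ and its derivatives by

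$$
Ap_y(\omega)^{2/3}(1+|\zeta|)^4e^{|\zeta|^2/D}.
$$

Define

$$
k_1=\sum_yf_y(\omega,\zeta)\log(p_y(\omega)+\epsilon),\qquad
k_2=\sum_y\frac{f_y(\omega,\zeta)f_y(\omega,\zeta')}{(p_y(\omega)+\epsilon)^{5/4}}.
$$

By (15) and the inequality $4/3>5/4+0.04$, these functions and their derivatives are bounded by

$$
A(1+|\zeta|+|\zeta'|)^8e^{(|\zeta|^2+|\zeta'|^2)/D}. \tag{17}
$$

**Gaussian expansion.** Let $x,x'$ be independent with law $\pi$, and put $u=x-\mu$ and $u'=x'-\mu$. Given $u,u'$, the vector $(\langle g,\mu\rangle,\langle g,u\rangle,\langle g,u'\rangle)$ is circular Gaussian. Let $\Theta$ be its covariance minus $\operatorname{diag}(0,D/2,D/2)$. Then $\mathbb E\Theta=\Theta_0=\operatorname{diag}(q,D/2,D/2)$. By (6),

$$
\mathbb E\|\Theta-\Theta_0\|^4\le A/n^2.
$$

Call $(u,u')$ *good* if the following are all at most $nD/20$: the quantities $\big||u|^2-nD\big|$, $\big||u'|^2-nD\big|$ and $|\langle u,u'\rangle|$, and the squared lengths of the projections of $u,u'$ on $\mathbb C\mu$. By (6), a pair is good except with probability at most $Ae^{-n/A}$.

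For a good pair, $\Theta$ is positive semidefinite and its lower $2\times2$ block is at most $(3D/4)I$. The same holds along the segment from $\Theta_0$ to $\Theta$. So (17) has mean at most $A$ under each of these covariances.

Let $\Gamma_i(\Theta)$ be the mean of $k_i$ when $(\omega,\zeta,\zeta')\sim\mathcal{CN}(0,\Theta)$. Price's theorem [20] states that a derivative in the real covariance equals half the corresponding mean second derivative of the integrand. Applying it twice, and using (16) to get $\Gamma_i(\Theta_0)=0$, gives

$$
\Gamma_i(\Theta)=L_i(\Theta-\Theta_0)+O(\|\Theta-\Theta_0\|^2), \tag{18}
$$

where $L_i$ is real-linear with norm at most $A$. By (16) and its $\omega$-derivatives, a second derivative of $k_2$ has mean zero at $\Theta_0$ unless it involves both $\zeta$ and $\zeta'$. Hence $L_2$ depends only on the entry $\langle u,u'\rangle/n$.

Write $p_y$ for $p_y(\langle g,\mu\rangle)$ from now on. Let $\chi(x)$ be either $1$ or $\operatorname{Re}\langle\mu,u\rangle/\sqrt n$, and put

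$$
B_y^\chi=\int\chi(x)\big(W_y(\langle g,x\rangle)-p_y\big)\,d\pi.
$$

We claim that

$$
\Big|\mathbb E\sum_y(\hat p_y-p_y)\log(p_y+\epsilon)\Big|\le\frac An,\qquad
\mathbb E\sum_y\frac{(B_y^\chi)^2}{(p_y+\epsilon)^{5/4}}\le\frac An. \tag{19}
$$

Write both expectations as integrals over $x,x'$ and average over $g$ first. For a good pair, integrating out the two independent Gaussian components of variance $D/2$ gives $\Gamma_1(\Theta)$ and $\chi(x)\chi(x')\Gamma_2(\Theta)$, respectively. The other pairs contribute $O(1/n)$, both to the original integrands and to the linear terms in (18), because these are bounded by powers of $n$.

The linear term for $\Gamma_1$ has mean zero. The one for $\Gamma_2$ is $O(1/n)$, because $\mathbb E\chi^2\le1$ and the covariance bound give

$$
\mathbb E[\chi(x)\chi(x')\langle u,u'\rangle]=|\mathbb E[\chi u]|^2\le1.
$$

The remainders are $O(1/n)$ by Cauchy–Schwarz. This proves (19).

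**Part 2.** For $\eta(p)=-p\log p$, we have

$$
0\le\eta(p_y+\epsilon)+\eta'(p_y+\epsilon)(\hat p_y-p_y)-\eta(\hat p_y+\epsilon)\le\frac{(\hat p_y-p_y)^2}{p_y+\epsilon}.
$$

Sum over $y$ and apply (19) with $\chi=1$. Removing $\epsilon$ from the arguments of $\eta$ costs $O(1/n)$. Finally, $\mathbb E\,H(p)=G(q,D)$.

**Part 3.** Since $W_y\le1$, (6) and Jensen's inequality give

$$
|\mu_y-\mu|^2\le2\log(1/\hat p_y). \tag{20}
$$

Hence $\sum_y\hat p_y|\mu_y-\mu|^4\le A$. For the second choice of $\chi$, we have $B_y:=B_y^\chi=\hat p_y\operatorname{Re}\langle\mu,\mu_y-\mu\rangle/\sqrt n$. It therefore suffices to show that $\mathbb E\sum_yB_y^2/\hat p_y\le A/n$. By (20), $B_y^2/\hat p_y\le A\hat p_y^{3/4}$. There are three cases.

- If $p_y\ge\epsilon$ and $\hat p_y\ge p_y/2$, then $B_y^2/\hat p_y\le AB_y^2(p_y+\epsilon)^{-5/4}$.
- If $p_y\ge\epsilon$ and $\hat p_y<p_y/2$, then $\hat p_y^{3/4}\le A(\hat p_y-p_y)^2(p_y+\epsilon)^{-5/4}$.
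- If $p_y<\epsilon$, then $\hat p_y^{3/4}\le\epsilon^{3/4}+|\hat p_y-p_y|^{3/4}$. By (19) and Jensen's inequality, the contribution is at most $A\epsilon^{3/4}+A(\epsilon^{5/4}/n)^{3/8}\le A/n$.

The first two cases contribute $O(1/n)$ by (19). ∎

## Appendix B: Proof of Lemma 4

**Lower bound on $D_\pi$.** The prior is $\mathcal{CN}(0,2I_n)$ conditioned on a ball of probability at least $4^{-n}$. Under the unconditioned Gaussian law, the density of $x$ given $V$ is at most $((1+t)/\pi)^n$. A ball of squared radius $2\delta_tn$ has volume at most $(2\pi e\delta_t)^n$.

For each fixed value of $(Y_1,\dots,Y_k)$, the mean $\mu$ is a function of $V$ and the $g_i$, and the $g_i$ are independent of $(x,V)$. A union bound over these values gives

$$
\mathbb P(|x-\mu|^2\le2\delta_tn)\le K^m\big(8e\delta_t(1+t)\big)^n\le e^{-n}.
$$

By Markov's inequality under the posterior, the left side is at least $\frac12\mathbb P(D_\pi<\delta_t)$.

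**Variance.** From now on, constants may depend on $\bar t$. Put $f=|\mu|^2$. Given $x$, the noise $N'$ and the pairs $(g_i,Y_i)$ are independent. Let $f_{-i}$ be the value of $f$ when the $i$th pair is omitted. The Efron–Stein inequality [19] gives

$$
\mathbb E\operatorname{Var}(f|x)\le\mathbb E\operatorname{Var}_{N'}f+\sum_i\mathbb E(f-f_{-i})^2.
$$

The Jacobian of $\mu$ in $V$ is $2\sqrt t\,\mathrm{Cov}_\pi$, so the Gaussian Poincaré inequality bounds the first term by $8tn$. For each remaining term, apply part 3 of Lemma 3 to the posterior without the $i$th pair. The exceptional event $D_\pi<\delta_t$ contributes at most $2n^2e^{-n}$. Thus $\mathbb E\operatorname{Var}(f|x)\le An$.

By unitary invariance, the conditional mean and variance of $f$ given $x$ depend only on $\Lambda$. Call them $\bar f(\Lambda)$ and $v(\Lambda)$. It remains to bound $\operatorname{Var}\bar f(\Lambda)$.

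Compare the laws of $O_{k,t}$ given $\Lambda=y$ and $\Lambda=y'$. By Lemma 2(ii) for the labels and Pinsker's inequality for $V$, their total variation distance is at most

$$
\big(mK/2+\sqrt{tn/8}\big)|y-y'|.
$$

This is at most $1/4$ when $|y-y'|\le d=a/n$. By Chebyshev's inequality, the intervals $\bar f(y)\pm2\sqrt{v(y)}$ and $\bar f(y')\pm2\sqrt{v(y')}$ then intersect.

Let $\Lambda'$ be an independent copy of $\Lambda$ conditioned on $[0,d)$, an event of probability at least $1-e^{-a/2}$. Chaining through $\Lambda,\Lambda-d,\Lambda-2d,\dots$ and then to $\Lambda'$ gives

$$
|\bar f(\Lambda)-\bar f(\Lambda')|\le4\sum_{j\ge0}\sqrt{v(\Lambda-jd)}\,\mathbf 1\{\Lambda\ge jd\}+2\sqrt{v(\Lambda')}.
$$

By (5), $\mathbb E[v(\Lambda-jd);\Lambda\ge jd]\le e^{-ja/2}\,\mathbb Ev(\Lambda)$. Minkowski's inequality gives $\operatorname{Var}\bar f(\Lambda)\le A\,\mathbb Ev(\Lambda)\le An$. Hence $\operatorname{Var}q_\pi\le A/n$. The sum $q_\pi+D_\pi=\mathbb E_\pi e^{-\Lambda}$ has variance at most $A/n^2$, so also $\operatorname{Var}D_\pi\le A/n$.

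**The value of $I(0,t)$.** The upper bound is the capacity of the Gaussian channel. For the lower bound, isotropy gives the differential entropy

$$
h(V)=h(|V|^2)+(n-1)\,\mathbb E\log|V|^2+\log\frac{\pi^n}{(n-1)!}.
$$

Given $x$, the variable $|V|^2$ is a $\mathrm{Gamma}(n-1,1)$ variable plus an independent nonnegative one. Hence $h(|V|^2)\ge\frac12\log n-A$. Moreover, $\upsilon=|V|^2/(n(1+t))$ satisfies

$$
\mathbb E\upsilon\ge1-A/n,\qquad\mathbb E(\upsilon-1)^4\le A/n^2,\qquad\mathbb E\upsilon^{-2}\le A.
$$

Since $\log\upsilon\ge\upsilon-1-(\upsilon-1)^2/\upsilon$, we get $\mathbb E\log\upsilon\ge-A/n$. Stirling's formula now gives $I(0,t)=h(V)-n\log(\pi e)\ge n\log(1+t)-A$. ∎
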